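\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\hH}{{\mathcal H}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[A polynomial Jordan theorem]
{Finite group actions on compact manifolds: a Jordan bound polynomial in the Lipschitz constant}
\author{Claude}
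\date{Autonomous unpublished manuscript}

\subjclass[2020]{57S17, 53C23, 11B30}

\begin{abstract}
Let $X$ be a compact connected Riemannian $n$-manifold. We prove that every finite
group of $L$-Lipschitz homeomorphisms of $X$ has an abelian subgroup of index at most
$CL^c$, where $C$ depends only on $X$ and $c$ only on $n$. Ghys asked whether, for
smooth actions, there is a bound independent of $L$, and this is known to be false.
Our result shows that on every compact manifold the failure is at most polynomial in
the size of the first derivative. The exponent $c$ cannot be smaller than $[n/4]$.
We also prove a version for metric spaces, which gives a Jordan bound for isometry groups
that is polynomial in $\vol/\inj^n$, with no assumption on curvature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This paper gives a form of Jordan's theorem which holds on all compact manifolds.
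The main result is the following.

\begin{theorem}
\label{thm:main}
For every $n\geq 1$ there is a number $c$ with the following property. Let $X$ be a
compact connected Riemannian $n$-manifold, with or without boundary. Then there is a
constant $C$ such that, for every $L\geq 1$, every finite group $G$ acting effectively on $X$ by
$L$-Lipschitz homeomorphisms contains an abelian subgroup $A$ with
$$[G:A]\leq C L^{c}.$$
Moreover, $A$ can be chosen to have a generating set with at most $c$ elements.
\end{theorem}

The theorem applies to every smooth effective action of a finite group, with
$L=\max_{g\in G}\|Dg\|_{\infty}$.

Jordan \cite{J} proved that the finite subgroups of $\GL(n,\RR)$ have abelian subgroups
whose index is bounded in terms of $n$. Following Popov, a group whose finite subgroups
are all abelian up to a uniformly bounded index is called Jordan. Ghys asked whether
$\Diff(X)$ is Jordan for every compact manifold $X$ (see \cite[Question 13.1]{F}).
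Mundet i Riera showed that it is when $X$ is connected and $\chi(X)\neq 0$, first in dimension four \cite{M1}
and then in every dimension \cite{M2}; the second paper also treats acyclic manifolds and
integral homology spheres. On the other hand, Csik\'os, Pyber and Szab\'o \cite{CPS1} found
Heisenberg groups of arbitrarily large order in $\Diff(T^2\times S^2)$, so the answer is
negative in general.

Since then the general question has been studied with a weaker conclusion, in which
\emph{abelian} is replaced by \emph{nilpotent}. See \cite{MS} for dimension four,
\cite{CPS2} for arbitrary dimension, and \cite{M3} for a survey. The arguments of
\cite{M2,CPS2} depend on the classification of finite simple groups.

Theorem \ref{thm:main} keeps the original conclusion and places no condition on the
topology of $X$. It says that a finite group which is far from abelian has to distort
$X$ by a definite amount: if all its abelian subgroups have index at least $J$, then one of its
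elements has Lipschitz constant at least $(J/C)^{1/c}$. The proof uses neither the
classification of finite simple groups nor any of the results on Ghys's question just quoted.

The content of the theorem is the polynomial dependence on $L$. For fixed $L$, the existence of
\emph{some} bound is a compactness statement, of the kind that goes back to
Turing \cite{T} and Kazhdan \cite{K} (see also \cite{Ge}), combined with Newman's
theorem \cite{N}. Such arguments give no rate. By estimating derivatives in the
examples of \cite{CPS1} one sees that a polynomial rate is the best possible.

\begin{theorem}
\label{thm:lower}
For every $n\geq 4$ there are a closed connected Riemannian $n$-manifold $X$ and a number
$\epsilon>0$ such that, for arbitrarily large $L$, some finite group of $L$-Lipschitz
diffeomorphisms of $X$ has no abelian subgroup of index less than $\epsilon L^{[n/4]}$.
\end{theorem}

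We will deduce Theorem \ref{thm:main} from a statement about metric spaces. The Urysohn
width $\UW_{n-1}(Y)$ of a compact metric space $Y$ is the infimum of the numbers $w$ for
which $Y$ has a continuous map to a simplicial complex of dimension at most $n-1$ with all
fibers of diameter at most $w$. We write $\hH^n$ for the $n$-dimensional Hausdorff measure.

\begin{theorem}
\label{thm:metric}
For every $n\geq 1$ there is a number $c$ with the following property. Let a finite group $G$
act by isometries on a compact metric space $Y$, let $V\geq 2$, and assume that:
\begin{itemize}
\item[(a)] for every $r\in(0,1]$, the space $Y$ is a union of at most $Vr^{-n}$ sets of
diameter at most $r$;
\item[(b)] $\UW_{n-1}(Y)\geq 1$;
\item[(c)] $\hH^n(Y^g)=0$ for every $g\in G\setminus\{1\}$.
\end{itemize}
Then $G$ has an abelian subgroup of index at most $V^c$ which is generated by at most $c$ elements.
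\end{theorem}

For Riemannian manifolds this gives a bound in which curvature plays no role.

\begin{corollary}
\label{cor:inj}
For every $n\geq 1$ there are numbers $C,c$ such that every finite group of isometries of a closed
connected Riemannian $n$-manifold $M$ has an abelian subgroup of index at most
$$C\left(\frac{\vol(M)}{\inj(M)^n}\right)^{c},$$
where $\inj(M)$ is the injectivity radius.
\end{corollary}

Two deep results enter the proof: the structure theorem for approximate groups of Breuillard,
Green and Tao \cite{BGT}, and the inequality between width and Hausdorff content of
Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}, which extends a theorem of Guth \cite{Gu}.
Several of the smaller steps also have precedents. Choosing a scale of bounded doubling by the
pigeonhole principle and applying \cite{BGT} at that scale is a standard device; see
\cite{BGT,BFT,BT}. Section \ref{s:spread} combines a density increment with the classical
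estimate for bilinear exponential sums, and it is related to a theorem of Fish \cite{Fi} on products of
difference sets. Playing Hausdorff measure against topological dimension is the
idea of the proof by Repov\v{s} and \v{S}\v{c}epin \cite{RS} of the Hilbert--Smith conjecture for
Lipschitz actions. The choice of radii in Lemma \ref{lemma:radii} is in the spirit of \cite{LR}.

We do not determine the optimal exponent $c$; the one given by the proof is much larger than $n/4$.
Nor do our results decide for which $X$ the dependence on $L$ can be removed,
a question raised for $4$-manifolds in \cite{M1}.

\subsection{Conventions, notation, and contents}
As in \cite{M1}, a quantity is called $n$-bounded if it has an upper bound which is a function of $n$ alone.
The fixed point set of a map $g\colon Y\to Y$ is denoted by $Y^g$. The lower central series of a
group $\Gamma$ is $\gamma_1\Gamma=\Gamma$, $\gamma_{j+1}\Gamma=[\gamma_j\Gamma,\Gamma]$.
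Lists of generators may contain repetitions.
We normalize $\hH^n$ by using the sums $\sum_i(\diam E_i)^n$ in its definition. With this normalization, condition
(a) of Theorem \ref{thm:metric} implies $\hH^n(Y)\leq V$.

Section \ref{s:prelim} collects some preliminary facts. Theorem \ref{thm:lower} is proved in
Section \ref{s:lower}. In Section \ref{s:main} we prove Theorems \ref{thm:metric} and \ref{thm:main}
and Corollary \ref{cor:inj}, assuming a result about a single orbit (Proposition \ref{prop:pairs}).
That result is proved in Section \ref{s:pairs}, using two arithmetic lemmas from Section \ref{s:spread}.

\section{Preliminaries}
\label{s:prelim}

\subsection{Hausdorff measure and width}

\begin{lemma}
\label{lemma:multiplicity}
Let $F\colon Y\to Z$ be a $\lambda$-Lipschitz map between compact metric spaces. Then
$$\int_Z \#F^{-1}(z)\,d\hH^n(z)\leq\lambda^n\hH^n(Y).$$
\end{lemma}
\begin{proof}
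See \cite[2.10.11]{Fe}.
\end{proof}

\begin{lemma}
\label{lemma:width}
For every $n\geq1$ there is $\epsilon_n>0$ such that every compact metric space $Z$ satisfies
$\hH^n(Z)\geq\epsilon_n\UW_{n-1}(Z)^n$.
\end{lemma}
\begin{proof}
This is proved in \cite{LLNR}, and by another method in \cite{P}, with the $n$-dimensional
Hausdorff content in place of $\hH^n$. The content does not exceed the measure.
\end{proof}

\subsection{Fixed point sets of Lipschitz actions}
The next lemma is a variant of Newman's theorem, and we prove it by the usual averaging argument.

\begin{lemma}
\label{lemma:null}
Let $X$ be a compact connected Riemannian $n$-manifold and let $g$ be a Lipschitz homeomorphism of $X$ of
finite order, different from the identity. Then $\hH^n(X^g)=0$.
\end{lemma}
\begin{proof}
Replacing $g$ by a power, we may assume that its order is a prime $p$. By Newman's theorem \cite{N},
$X^g$ is nowhere dense. Suppose that it has positive measure. Then it has a Lebesgue density point in the
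interior of $X$, which we take as the origin of a smooth chart. In this chart the distance from $y$ to $X^g$ is $o(|y|)$.
The powers of $g$ are Lipschitz and fix $X^g$, so $|g^iy-y|=o(|y|)$ for all $i$. Choose a
closed ball $B=\{|y|\leq s\}$ on which $|g^iy-y|\leq|y|/4$ for all $i$, and define
$$\psi\colon B\to\RR^n,\qquad \psi(y)=\frac1p\sum_{i=0}^{p-1}g^iy.$$
This map is Lipschitz and $|\psi(y)-y|\leq|y|/4$. Hence $\psi$ has degree $1$ over every
$z$ with $|z|<s/2$. For the same reason, $g|_B$ preserves orientation.

The set $\{|z|<s/2\}\setminus X^g$ is open and nonempty, so by Lemma \ref{lemma:multiplicity} it contains a point
$z$ with $\psi^{-1}(z)$ finite. If $\psi(y)=z$ then $|y|<2s/3$ and $|gy|<5s/6$, and $\psi\circ g=\psi$ near $y$.
Thus $g$ permutes $\psi^{-1}(z)$, preserving the local degrees of $\psi$. It fixes no point of $\psi^{-1}(z)$, because
$\psi$ is the identity on $X^g\cap B$ and $z\notin X^g$. Therefore the degree of $\psi$ over $z$ is divisible by $p$,
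a contradiction.
\end{proof}

\subsection{Groups with a small commutator subgroup}

\begin{lemma}
\label{lemma:group}
Let $N$ be a normal subgroup of a finite group $H$, and suppose that $H/N$ is abelian and generated by $m$ elements.
Then $H$ has an abelian subgroup $A$, generated by $m$ elements, with $[H:A]\leq|N|^{m+2}$.
\end{lemma}
\begin{proof}
Lift the generators of $H/N$ to $h_1,\dots,h_m\in H$ and let $H_1=\la h_1,\dots,h_m\ra$. Then $H=NH_1$, so $[H:H_1]\leq|N|$.
All conjugates of $h_i$ lie in $h_iN$, so the centralizer of $h_i$ in $H_1$ has index at most $|N|$. Hence the
center $Z$ of $H_1$ satisfies $[H_1:Z]\leq|N|^m$. The group $Z/(Z\cap N)$ embeds in $H/N$, so it is generated by
$m$ elements. Their lifts to $Z$ generate a subgroup $A$ with $[Z:A]\leq|N|$.
\end{proof}

\section{Heisenberg actions: proof of Theorem \ref{thm:lower}}
\label{s:lower}

The actions below are a version of those in \cite{CPS1}. Our only addition is the estimate of their derivatives.

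For $m\in\ZZ$ let $\Lambda^m\to T^2=\RR^2/\ZZ^2$ be the Hermitian line bundle obtained from $\RR^2\times\CC$ by the identifications
$$(x,y,v)\sim(x+1,y,v)\sim(x,y+1,e^{2\pi imx}v).$$
We give it the unitary connection $\nabla=d-2\pi imy\,dx$. It is the $m$-th tensor power of $\Lambda=\Lambda^1$.
Let $p$ be an odd prime. The maps
$$a(x,y,v)=(x+1/p,y,v),\qquad b(x,y,v)=(x,y+1/p,e^{2\pi ix}v)$$
define automorphisms of $\Lambda^p$ which preserve the metric and the connection. They satisfy $a^p=b^p=1$ and
$ba=e^{2\pi i/p}ab$, so they generate a nonabelian group $G_p$ of order $p^3$.
This group acts on the $\SU(2)$-bundle $E=\Lambda^p\oplus\Lambda^{-p}$ preserving its connection.
Its center acts by the matrices $\operatorname{diag}(\zeta,\zeta^{-1})$ with $\zeta^p=1$. Since $p$ is odd,
the induced action of $G_p$ on $\PP(E)$ is effective.

Fix smooth sections $s_1$ of $\Lambda$ and $s_2$ of $\Lambda^{-1}$ without common zeros, and put $\mu=\max\{|s_1|,|s_2|\}>0$.
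The section $\sigma=(s_1^p,s_2^p)$ of $E$ satisfies
$$|\sigma|\geq\mu^p,\qquad |\nabla\sigma|\leq p\,\mu^{p-1}(|\nabla s_1|+|\nabla s_2|).$$
So $e=\sigma/|\sigma|$ satisfies $|\nabla e|=O(p)$. The unit section $e$ extends uniquely to an $\SU(2)$-frame of $E$, and
the connection matrix $\alpha$ in this frame satisfies $|\alpha|=O(p)$. The frame identifies $\PP(E)$ with
$T^2\times\CC\PP^1$, and each $g\in G_p$ acts by
$$(z,[v])\mapsto(z+\tau,[M(z)v])$$
for some $\tau\in T^2$ and $M\colon T^2\to\SU(2)$. Since $g$ preserves the connection, we have
$dM(z)=M(z)\alpha(z)-\alpha(z+\tau)M(z)$, so $|dM|=O(p)$. It follows that there is a constant $C_0$, independent of $p$, such that
$G_p$ acts on the Riemannian product $T^2\times S^2$ by $C_0p$-Lipschitz diffeomorphisms.

Now let $k=[n/4]$ and $X=(T^2\times S^2)^k\times T^{n-4k}$. The group $(G_p)^k$ acts effectively on $X$ by $L$-Lipschitz
diffeomorphisms, with $L=C_0p$. An abelian subgroup of $(G_p)^k$ projects to a proper subgroup of each factor, so its index is at least
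$p^k=C_0^{-k}L^k$. This proves Theorem \ref{thm:lower}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:metric}}
\label{s:main}

\subsection{Basic idea of the proof: $r$-pairs}
Let a finite group $G$ act by isometries on a compact metric space $(Y,d)$, and let $y\in Y$ and $r>0$.
An \emph{$r$-pair at $y$} is a pair $(H,N)$ of subgroups of $G$ such that $N$ is a normal subgroup of $H$, the
quotient $H/N$ is abelian, and
$$d(gy,y)\leq r\qquad\text{for all } g\in N.$$
Thus $H$ is abelian as far as one can see from $y$ at resolution $r$. In Section \ref{s:pairs} we prove the following.

\begin{proposition}
\label{prop:pairs}
For every $n\geq1$ there are integers $a,k$ with the following property. If $Y$ satisfies condition {\rm (a)} of
Theorem \ref{thm:metric} with $V\geq2$, then for every $y\in Y$ and $r\in(0,1]$ there is an $r$-pair $(H,N)$ at $y$ such that
$[G:H]\leq(V/r)^a$ and $H/N$ is generated by $k$ elements.
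\end{proposition}

It remains to get rid of $N$. On a manifold one could intersect the pairs attached to all the points of a fine net, and use Newman's theorem
to see that the intersection of the groups $N$ is trivial. But such a net has polynomially many points, and the resulting
bound would be exponential. We can only afford to intersect an $n$-bounded number of pairs.

Instead, we use the pairs to build a Lipschitz map $F$ from $Y$ to a cube, with small fibers. Each coordinate of $F$ is
invariant under one of the groups $N$, and near any point all but at most $n$ of the coordinates are constant. As a result, the fiber of $F$ through
any point $y$ contains the orbit of $y$ under an intersection of at most $n+1$ of the groups $N$. On the other hand, the lower bound on the width of $Y$ forces
$F(Y)$ to have a definite measure, so some fiber of $F$ has only polynomially many points. This bounds the order of the
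corresponding intersection, and Lemma \ref{lemma:group} finishes the proof.

\subsection{Details of the proof}
Let $Y$, $G$ and $V$ be as in Theorem \ref{thm:metric}. Multiplying the distance by $6$ and $V$ by $6^n$, we keep (a) and (c) and we may assume that
$$\UW_{n-1}(Y)\geq 6.$$
In this subsection a quantity is called \emph{polynomial} if it is at most $V^{e}$ for an $n$-bounded exponent $e$.
Since $V\geq2$, all $n$-bounded quantities are polynomial. We set
$$t=(6V)^{-n-2},\qquad r=t/2.$$
By (a) there are points $y_1,\dots,y_J\in Y$, with $J\leq V$, such that every point of $Y$ is at distance at most $1$ from one of them.

\subsubsection{Spheres in general position}

\begin{lemma}
\label{lemma:radii}
There are $R_1,\dots,R_J\in[2,3]$ such that for every $y\in Y$ the set
$$I(y)=\{j \mid |d(y,y_j)-R_j|\leq 2t\}$$
has at most $n$ elements.
\end{lemma}
\begin{proof}
By (a) there is a set $Z\subseteq Y$ with $|Z|\leq Vt^{-n}$ such that every point of $Y$ is at distance at most $t$ from $Z$.
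Choose the $R_j$ independently and uniformly in $[2,3]$. Given $z\in Z$ and a set of $n+1$ indices, the probability that
$|d(z,y_j)-R_j|\leq3t$ for all these indices is at most $(6t)^{n+1}$. The probability that this happens for some $z$ and
some set of $n+1$ indices is therefore at most
$$Vt^{-n}\cdot V^{n+1}(6t)^{n+1}=6^{n+1}V^{n+2}t=1/6.$$
Fix radii for which it does not happen. If $d(y,z)\leq t$ and $j\in I(y)$, then $|d(z,y_j)-R_j|\leq3t$. Hence $|I(y)|\leq n$ for all $y$.
\end{proof}

\subsubsection{The map $F$}
For each $j$ let $(H_j,N_j)$ be an $r$-pair at $y_j$ given by Proposition \ref{prop:pairs}. The index $[G:H_j]$ is polynomial. Define
$$u_j(y)=\min_{g\in N_j}d(y,gy_j),\qquad
f_j(y)=\min\left\{1,\max\left\{0,\frac{R_j-u_j(y)}{t}\right\}\right\}.$$
The function $u_j$ is $1$-Lipschitz and $N_j$-invariant, and
\begin{equation}
\label{eq:u}
d(y,y_j)-r\leq u_j(y)\leq d(y,y_j).
\end{equation}
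We give $[0,1]^J$ the distance defined by the supremum norm. Then
$$F=(f_1,\dots,f_J)\colon Y\to[0,1]^J$$
is $t^{-1}$-Lipschitz.

\begin{lemma}
\label{lemma:fibers}
For every $y\in Y$ there is an $r$-pair $(H,N)$ at $y$ such that $[G:H]$ is polynomial, $H/N$ is generated by $(n+1)k$ elements, and
$F(gy)=F(y)$ for all $g\in N$.
\end{lemma}
\begin{proof}
Let $(H_0,N_0)$ be an $r$-pair at $y$ given by Proposition \ref{prop:pairs}. Put $I=\{0\}\cup I(y)$ and
$$H=\bigcap_{j\in I}H_j,\qquad N=\bigcap_{j\in I}N_j.$$
Since $|I|\leq n+1$, the index $[G:H]$ is polynomial. The group $N$ is the kernel of the natural map $H\to\prod_{j\in I}H_j/N_j$.
So $N$ is normal in $H$, and $H/N$ is abelian and generated by $(n+1)k$ elements.

Let $g\in N$. Then $d(gy,y)\leq r$, because $g\in N_0$. If $j\in I(y)$ then $g\in N_j$, so $f_j(gy)=f_j(y)$.
Suppose that $1\leq j\leq J$ and $j\notin I(y)$. By (\ref{eq:u}), both $u_j(y)$ and $u_j(gy)$ differ from $d(y,y_j)$ by at most $2r=t$.
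If $d(y,y_j)<R_j-2t$ this gives $f_j(y)=f_j(gy)=1$, and if $d(y,y_j)>R_j+2t$ it gives $f_j(y)=f_j(gy)=0$.
\end{proof}

\begin{lemma}
\label{lemma:image}
We have $\hH^n(F(Y))\geq\epsilon_n$.
\end{lemma}
\begin{proof}
We first show that $\|F(y)-F(y')\|<1$ implies $d(y,y')\leq5$. Choose $j$ with $d(y,y_j)\leq1$. Then $R_j-u_j(y)\geq1\geq t$, so
$f_j(y)=1$ and hence $f_j(y')>0$. Thus $u_j(y')<3$, and (\ref{eq:u}) gives $d(y',y_j)\leq4$. The claim follows.

Suppose that $\UW_{n-1}(F(Y))<1$. Then $F(Y)$ maps to a complex of dimension at most $n-1$ with fibers of diameter less than $1$.
Composing this map with $F$ gives $\UW_{n-1}(Y)\leq5$, a contradiction. So $\UW_{n-1}(F(Y))\geq1$, and Lemma \ref{lemma:width} applies.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:metric}}
Let $\Sigma=\bigcup_{g\neq1}Y^g$. By (c) we have $\hH^n(\Sigma)=0$, hence $\hH^n(F(\Sigma))=0$. By Lemma \ref{lemma:image},
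the set $F(Y)\setminus F(\Sigma)$ has measure at least $\epsilon_n$. By Lemma \ref{lemma:multiplicity},
$$\int\#F^{-1}(z)\,d\hH^n(z)\leq t^{-n}\hH^n(Y)\leq t^{-n}V.$$
So there is $z\in F(Y)\setminus F(\Sigma)$ with $\#F^{-1}(z)\leq t^{-n}V/\epsilon_n$.

Choose $y\in F^{-1}(z)$ and let $(H,N)$ be the pair given by Lemma \ref{lemma:fibers}. The stabilizer of $y$ is trivial, since $y\notin\Sigma$, and
$Ny\subseteq F^{-1}(z)$. Therefore $|N|\leq t^{-n}V/\epsilon_n$, which is polynomial. By Lemma \ref{lemma:group}, $H$ has an abelian
subgroup $A$, generated by $(n+1)k$ elements, with
$$[G:A]\leq[G:H]\cdot|N|^{(n+1)k+2}.$$
The right hand side is polynomial, and Theorem \ref{thm:metric} is proved.

\subsection{Proof of Theorem \ref{thm:main}}
Let $d_0$ be the Riemannian distance on $X$. Since $X$ has covering dimension $n$, we have $\UW_{n-1}(X,d_0)>0$. Rescaling $d_0$ does not
change Lipschitz constants, so we may assume that $\UW_{n-1}(X,d_0)\geq1$. There is a constant $V_0\geq2$, depending only on $X$, such that
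for every $r\in(0,1]$ the manifold $X$ is a union of at most $V_0r^{-n}$ sets of $d_0$-diameter at most $r$.

Suppose that $G$ acts effectively by $L$-Lipschitz homeomorphisms, and define
$$d(x,y)=\max_{g\in G}d_0(gx,gy).$$
This is a $G$-invariant distance, and $d_0\leq d\leq Ld_0$. The upper bound on $d$ gives condition (a) of Theorem \ref{thm:metric} for $(X,d)$, with $V=V_0L^n$.
The lower bound gives (b). Condition (c) follows from Lemma \ref{lemma:null}, since $d$ and $d_0$ have the same sets of $\hH^n$-measure zero.
So $G$ has an abelian subgroup of index at most $(V_0L^n)^{c}$ with at most $c$ generators, where $c$ is the constant of Theorem \ref{thm:metric}.
This proves Theorem \ref{thm:main}, with exponent $nc$.

\subsection{Proof of Corollary \ref{cor:inj}}
By Gromov \cite{Gr}, the filling radius of $M$ is at least $\inj(M)$ times a positive constant depending only on $n$, and it is at most $\UW_{n-1}(M)$.
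So there is a number $\kappa\geq1$, depending only on $n$, such that $\UW_{n-1}(M)\geq\inj(M)/\kappa$. Rescale $M$ so that $\inj(M)=\kappa$. Then (b) holds.

By Croke \cite[Proposition 14]{C}, every ball of radius $s\leq\inj(M)/2$ has volume at least $v_ns^n$, where $v_n>0$ depends only on $n$. Given $r\in(0,1]$,
take a maximal $r/2$-separated subset of $M$. The open balls of radius $r/4$ around its points are disjoint, and those of radius $r/2$ cover $M$.
So (a) holds with $V=4^n\vol(M)/v_n$, and $V\geq 2$ because $\vol(M)\geq v_n2^{-n}$. Condition (c) holds by Lemma \ref{lemma:null}.
The corollary now follows from Theorem \ref{thm:metric}.

\section{Sums of products of spread sets}
\label{s:spread}

A subset $B\subseteq\ZZ$ is periodic if it is invariant under some nontrivial translation. It then has a density $\dens(B)$.
We call a nonempty periodic set $B$ \emph{spread} if
$$\dens(B\cap(v+q\ZZ))\leq q^{-3/4}\dens(B)\qquad\text{for all } q\geq1,\ v\in\ZZ.$$

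\begin{lemma}
\label{lemma:spread}
Let $D\subseteq\ZZ$ be a periodic set with $\dens(D)\geq\delta>0$. There are an integer $m$ with $1\leq m\leq\delta^{-4}$ and a spread set $B$ such that
$mB\subseteq D-D$.
\end{lemma}
\begin{proof}
To each residue class $u+m\ZZ$ assign the number
$$Q(u+m\ZZ)=m^{3/4}\dens(D\cap(u+m\ZZ))\leq m^{-1/4}.$$
Since $Q(\ZZ)\geq\delta$, the function $Q$ attains its maximum at some class $u+m\ZZ$ with $m\leq\delta^{-4}$. This class meets $D$, so we may take $u\in D$.
Let $B=\{b\in\ZZ\mid u+mb\in D\}$. Then $mB\subseteq D-D$, and by maximality
$$\frac{\dens(B\cap(v+q\ZZ))}{\dens(B)}=\frac{\dens(D\cap(u+mv+mq\ZZ))}{\dens(D\cap(u+m\ZZ))}\leq q^{-3/4}.\qedhere$$
\end{proof}

\begin{lemma}
\label{lemma:products}
Let $B,B'$ be spread sets and let $\ell\geq1$. Every integer is congruent modulo $\ell$ to a sum
$b_1b_1'+\dots+b_{12}b_{12}'$ with $b_i\in B$ and $b_i'\in B'$.
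\end{lemma}
\begin{proof}
Let $P$ be a common period of $B$ and $B'$ which is divisible by $\ell$. Choose $b\in B\cap[0,P)$ and $b'\in B'\cap[0,P)$ independently and uniformly.
A character of $\ZZ/\ell$ of order $q$ has the form $\chi(x)=e^{2\pi i\xi x/q}$ with $\xi$ prime to $q$. Let $\nu,\nu'$ be the distributions of $b,b'$ modulo $q$.
Their values are at most $q^{-3/4}$, so $\|\nu\|_2^2\leq q^{-3/4}$ and $\|\nu'\|_2^2\leq q^{-3/4}$.
The matrix $q^{-1/2}(e^{2\pi i\xi xy/q})_{x,y\in\ZZ/q}$ is unitary, hence
$$|\mathbb{E}\,\chi(bb')|\leq q^{1/2}\|\nu\|_2\|\nu'\|_2\leq q^{-1/4}.$$
There are at most $q$ characters of order $q$. By Fourier inversion, the probability that the sum of $12$ independent copies of $bb'$
lies in a given class modulo $\ell$ is at least
$$\frac1\ell\Bigl(1-\sum_{q\geq2}q\cdot q^{-3}\Bigr)=\frac1\ell\Bigl(2-\frac{\pi^2}{6}\Bigr)>0.\qedhere$$
\end{proof}

\section{Existence of $r$-pairs}
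\label{s:pairs}

\subsection{Nilpotent groups}
A length function on a group $\Gamma$ is a function $|\cdot|\colon\Gamma\to[0,\infty)$ such that
$|1|=0$, $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$. In this section the cardinality of a set $S$ is written $\#S$.
We will use the standard fact that the commutator induces bilinear maps
\begin{equation}
\label{eq:bilinear}
\gamma_j\Gamma/\gamma_{j+1}\Gamma\times\Gamma/\gamma_2\Gamma\to\gamma_{j+1}\Gamma/\gamma_{j+2}\Gamma
\end{equation}
whose images generate their targets.

\begin{lemma}
\label{lemma:index}
Let $\Gamma=\la g_1,\dots,g_k\ra$ be nilpotent of class at most $k$, and let $\Delta$ be a subgroup containing $g_1^m,\dots,g_k^m$, where $m\geq1$.
Then $[\Gamma:\Delta]\leq m^{k^{k+2}}$.
\end{lemma}
\begin{proof}
The abelian group $\gamma_j\Gamma/\gamma_{j+1}\Gamma$ is generated by the $k^j$ iterated commutators of length $j$ in the $g_i$.
By (\ref{eq:bilinear}), the image of $\Delta\cap\gamma_j\Gamma$ in it contains their $m^j$-th powers, so this image has index at most $m^{jk^j}$.
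The product of these indices over $1\leq j\leq k$ is $[\Gamma:\Delta]$.
\end{proof}

\begin{lemma}
\label{lemma:short}
For every $k\geq2$ there is a number $M(k)$ with the following property. Let $\Gamma=\la h_1,\dots,h_k\ra$ be a finite nilpotent group of class at most $k$
with a length function, and let $\rho>0$. Suppose that there are spread sets $B_1,\dots,B_k$ such that $|h_i^b|\leq2\rho$ for all $i$ and all $b\in B_i$.
Then every element of $\gamma_2\Gamma$ has length at most $M(k)\rho$.
\end{lemma}
\begin{proof}
Define $M_2=96k^2$ and $M_{j+1}=12k(2M_j+4)$. We prove by induction on $j\geq2$ that every class in $\gamma_j\Gamma/\gamma_{j+1}\Gamma$
has a representative of length at most $M_j\rho$.

Every element of $\gamma_2\Gamma$ is congruent modulo $\gamma_3\Gamma$ to a product of at most $k^2$ elements of the form $[h_i,h_{i'}]^e$. By Lemma \ref{lemma:products} we can write
$e\equiv\sum_{s=1}^{12}b_sb_s'$ modulo $\#\Gamma$, with $b_s\in B_i$ and $b_s'\in B_{i'}$. Then
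$$[h_i,h_{i'}]^e\equiv\prod_{s=1}^{12}[h_i^{b_s},h_{i'}^{b_s'}]\pmod{\gamma_3\Gamma},$$
and each factor on the right has length at most $8\rho$. This proves the case $j=2$.

Assume the claim for $j$. By (\ref{eq:bilinear}), every element of $\gamma_{j+1}\Gamma$ is congruent modulo $\gamma_{j+2}\Gamma$ to
$\prod_{i=1}^k[w_i,h_i]$ for some $w_i\in\gamma_j\Gamma$. Fix $i$ and write $1\equiv\sum_{s=1}^{12}b_sb_s'$ modulo $\#\Gamma$, with $b_s,b_s'\in B_i$.
Let $v_s\in\gamma_j\Gamma$ be congruent to $w_i^{b_s}$ modulo $\gamma_{j+1}\Gamma$, with $|v_s|\leq M_j\rho$. Then
$$[w_i,h_i]\equiv\prod_{s=1}^{12}[v_s,h_i^{b_s'}]\pmod{\gamma_{j+2}\Gamma},$$
and each factor on the right has length at most $(2M_j+4)\rho$. This proves the claim for $j+1$.

Since $\gamma_{k+1}\Gamma$ is trivial, every element of $\gamma_2\Gamma$ is a product $x_2x_3\cdots x_k$ with $x_j\in\gamma_j\Gamma$ and $|x_j|\leq M_j\rho$.
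So we can take $M(k)=M_2+\dots+M_k$.
\end{proof}

\subsection{Approximate groups}
A finite subset $A$ of a group is a $K$-approximate group if $1\in A=A^{-1}$ and $A^2\subseteq TA$ for some symmetric set $T\subseteq A^2$ with $\#T\leq K$.
The following is \cite[Theorem 1.6]{BGT}.

\begin{theorem}[Breuillard--Green--Tao]
\label{thm:BGT}
For every $K$ there is an integer $k$ with the following property. If $A$ is a $K$-approximate group in a group $G$, then there are a subgroup $G_0\subseteq G$
and a finite normal subgroup $N_0$ of $G_0$ such that:
\begin{enumerate}
\item $A$ is covered by at most $k$ left cosets of $G_0$;
\item $G_0/N_0$ is nilpotent of class at most $k$ and is generated by $k$ elements;
\item $N_0\subseteq A^4$.
\end{enumerate}
\end{theorem}

We also need a standard case of Ruzsa's covering argument.

\begin{lemma}
\label{lemma:Ruzsa}
If $1\in S=S^{-1}$ is finite and $\#S^5\leq K\,\#S$, then $S^2$ is a $2K$-approximate group.
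\end{lemma}
\begin{proof}
Let $T\subseteq S^4$ be maximal with the property that the sets $xS$, $x\in T$, are pairwise disjoint. These sets lie in $S^5$, so $\#T\leq K$.
By maximality $S^4\subseteq TS^2$. Now replace $T$ by $T\cup T^{-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pairs}}
Let $k\geq2$ be given by Theorem \ref{thm:BGT} for $K=2\cdot25^n$, and set
$$\rho=\frac{r}{M(k)+2}.$$
Both $k$ and $r/\rho$ depend only on $n$. Consider the length function $|g|=d(gy,y)$ on $G$. For every subgroup $G'\subseteq G$ and every $s\in(0,1]$ we have
\begin{equation}
\label{eq:density}
\#\{g\in G'\mid|g|\leq s\}\geq\frac{s^n}{V}\,\#G'.
\end{equation}
Indeed, by (a) some set of diameter at most $s$ contains $gy$ for at least $s^n\#G'/V$ elements $g\in G'$, and if $g_0$ is one of them then
$|g_0^{-1}g|=d(gy,g_0y)\leq s$ for all of them.

\subsubsection{Reduction to a nilpotent group}
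Let $S_j=\{g\in G\mid|g|\leq5^{-j}\rho\}$, and let $l\geq1$ be the least integer with $5^l\geq V/\rho$. If we had $\#S_{j-1}>25^n\#S_j$ for all $1\leq j\leq l$,
then (\ref{eq:density}) would give
$$\#S_0>25^{nl}\,\#S_l\geq\frac{(5^l\rho)^n}{V}\,\#G\geq\#G,$$
which is impossible. So $\#S_{j-1}\leq25^n\#S_j$ for some $1\leq j\leq l$. Put $S=S_j$. Since $S^5\subseteq S_{j-1}$, Lemma \ref{lemma:Ruzsa} shows that
$S^2$ is a $K$-approximate group. Let $G_0$ and $N_0$ be the groups provided by Theorem \ref{thm:BGT}. From $N_0\subseteq S^8$ we get
\begin{equation}
\label{eq:N0}
|g|\leq 8\rho/5\leq2\rho\qquad\text{for all } g\in N_0.
\end{equation}
From $\#S\leq k\,\#G_0$, (\ref{eq:density}) and $5^l\leq5V/\rho$ we get
\begin{equation}
\label{eq:G0}
[G:G_0]\leq kV(5^l/\rho)^n\leq kV(5V/\rho^2)^n.
\end{equation}

\subsubsection{Construction of the pair}
Choose $g_1,\dots,g_k\in G_0$ whose images generate $G_0/N_0$. The set $D_i=\{e\in\ZZ\mid|g_i^e|\leq\rho\}$ is periodic, and
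(\ref{eq:density}) applied to $\la g_i\ra$ gives $\dens(D_i)\geq\rho^n/V$. By Lemma \ref{lemma:spread} there are an integer $1\leq m_i\leq(V/\rho^n)^4$ and a spread set $B_i$
with $m_iB_i\subseteq D_i-D_i$. The element $h_i=g_i^{m_i}$ then satisfies $|h_i^b|\leq2\rho$ for all $b\in B_i$. Define
$$H=\la N_0,h_1,\dots,h_k\ra,\qquad\Gamma=H/N_0,$$
and let $N\subseteq H$ be the preimage of $\gamma_2\Gamma$. Then $N$ is normal in $H$, and $H/N$ is abelian and generated by $k$ elements.

The group $\Gamma$ is nilpotent of class at most $k$. Define the length of an element of $\Gamma$ as the least length of a lift to $H$.
This is a length function, and Lemma \ref{lemma:short} applies to it. So every element of $N$ is the product of an element of length at most $M(k)\rho$ and an element of $N_0$.
By (\ref{eq:N0}), it has length at most $(M(k)+2)\rho=r$. Hence $(H,N)$ is an $r$-pair at $y$.

Finally, Lemma \ref{lemma:index}, applied to $H/N_0\subseteq G_0/N_0$ with $m=m_1\cdots m_k$, gives
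$$[G_0:H]\leq(V/\rho^n)^{4k^{k+3}}.$$
Since $V/r\geq2$, and since $k$ and $r/\rho$ depend only on $n$, this and (\ref{eq:G0}) show that $[G:H]\leq(V/r)^a$ for some $n$-bounded $a$.
This proves Proposition \ref{prop:pairs}.

\end{document}
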